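\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand*{\R}{\mathbb{R}}

\title{A polynomial gap for the independence number of stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,\ell)$-stable if deleting any $k$ vertices lowers its independence number by at most $\ell$. Dong and Wu showed that such a graph on $n$ vertices has independence number at most $n/2+O(1)$. We improve this to $n/2-\Omega\bigl((n/\log n)^{1/5}\bigr)$ for all $k\ge 2\ell+3$, which is the whole range in which the gap below $n/2$ is unbounded. The best previous gap was of order $\sqrt{\log n}$. We also construct stable graphs with gap $O(\sqrt n)$ for all fixed $k$ and $\ell$, and with gap $O(\sqrt{n/\log n})$ for $k=2\ell+3$. The latter answers a question of Liu, Song and Wang in the negative. Our main tool is a polynomial bound in Lov\'asz's finite basis theorem for $\alpha$-critical graphs.
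\end{abstract}

\section{Introduction}

\paragraph{Background.}
Graphs in this paper are finite and simple. For integers $k>\ell\ge0$, a graph $G$ on $n\ge k$ vertices is \emph{$(k,\ell)$-stable} if $\alpha(G\setminus Z)\ge\alpha(G)-\ell$ for every set $Z$ of at most $k$ vertices. Dong and Wu \cite{DW} introduced this notion and proved that every such graph satisfies
\begin{equation}\label{eqn:DW}
\alpha(G)\le\left\lfloor\frac{n-k+1}{2}\right\rfloor+\ell .
\end{equation}
They applied \eqref{eqn:DW} to the Erd\H{o}s--Rogers function $f_{s,s+t}(n)$, the largest $m$ such that every $K_{s+t}$-free graph on $n$ vertices has a $K_s$-free induced subgraph on $m$ vertices.

When $k\le2\ell+2$, long odd cycles are $(k,\ell)$-stable, so \eqref{eqn:DW} is correct up to an additive constant. For larger $k$ it is not. Dong and Luo \cite{DL} showed that for $\ell=0$ and $k\ge3$, equality in \eqref{eqn:DW} forces $n\le k+6$ (see also \cite{XYG}). Liu, Song and Wang \cite{LSW} then proved a bound that amounts to
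\[
\alpha(G)\le n/2-\Omega\bigl(\sqrt{\log n}\bigr)\qquad\text{for fixed }k\ge2\ell+3 .
\]
In the other direction, Dong and Wu found examples with $\alpha(G)=n/2-O(\sqrt n)$ for $k=\ell+3$, and indicated similar ones for $k=\ell+4$. For general fixed $k$, a construction of Alon \cite{Alon} gives $\alpha(G)=n/2-O(n/\sqrt{\log n})$. Liu, Song and Wang asked whether $n/2-\alpha(G)=\Omega(\sqrt n)$ holds whenever $k\ge3\ell+3$.

The papers \cite{DL,LSW} rely on \emph{$\alpha$-critical} graphs, in which deleting any edge increases the independence number. The \emph{defect} of a graph $G$ is $d(G)=|V(G)|-2\alpha(G)$. By Lov\'asz's finite basis theorem \cite{Lov78,Lov19}, a connected $\alpha$-critical graph with minimum degree at least $3$ and defect $d$ has at most $2^{3d^2}$ vertices. Sur\'anyi \cite{Sur} gave $\alpha$-critical graphs with $\Omega(d^2)$ vertices of degree at least $3$. The problem of improving Lov\'asz's bound is also raised in \cite{LSW}.

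\paragraph{Results.}
Our main theorem strengthens \eqref{eqn:DW} by a power of $n$.

\begin{theorem}\label{thm:main}
Let $n\ge k\ge2\ell+3$. Every $(k,\ell)$-stable graph $G$ on $n$ vertices satisfies
\[
\alpha(G)\le\frac{n-k+3}{2}+\ell-\frac14\left(\frac{n-k}{(2\ell+1)(1+\ln n)}\right)^{1/5}.
\]
\end{theorem}

Dong and Wu evaluated $f_{s,s+t}(n)$ for $s>\lfloor(n-t+1)/2\rfloor$. For fixed $t$, \Cref{thm:main} evaluates it on an interval of polynomial length below $n/2$.

\begin{corollary}\label{cor:ER}
Let $s\ge2$ and $t\ge1$. Then $f_{s,s+t}(n)=n-2t-1$ whenever
\[
1\le n-2(s+t-1)<\frac12\left(\frac{n-2t-1}{(2t-1)(1+\ln n)}\right)^{1/5}.
\]
\end{corollary}

The main step towards \Cref{thm:main} is a polynomial version of Lov\'asz's theorem.

\begin{theorem}\label{thm:critical}
If $G$ is an $\alpha$-critical graph with minimum degree at least $3$ and defect $d$, then $\alpha(G)\le10d^5(1+\ln\alpha(G))$. In particular, $G$ has $O(d^5\log d)$ vertices.
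\end{theorem}

We then turn to constructions. The gap below $n/2$ need not exceed order $\sqrt n$, however large the fixed $k$ is. Note that a $(k,0)$-stable graph is $(k,\ell)$-stable for every $\ell<k$.

\begin{theorem}\label{thm:sqrt}
For all $n>k\ge3$ there is a $(k,0)$-stable graph $G$ on $n$ vertices with $\alpha(G)\ge n/2-k^2\sqrt n$.
\end{theorem}

This suggests that the optimal gap might be $\Theta(\sqrt n)$ for all $k\ge2\ell+3$. That is false.

\begin{theorem}\label{thm:log}
For every fixed $\ell\ge0$ there are $(2\ell+3,\ell)$-stable graphs $G$ on arbitrarily large numbers $n$ of vertices with
\[
\alpha(G)\ge n/2-O\bigl(\sqrt{n/\log n}\bigr).
\]
\end{theorem}

In particular, the question of Liu, Song and Wang has a negative answer for $(k,\ell)=(3,0)$. We do not determine the exact order of the optimal gap: for all fixed $k\ge2\ell+3$, our results place it between $n^{1/5-o(1)}$ and $O(n^{1/2})$.

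\paragraph{Paper organization.}
The upper bounds come first. We prove \Cref{thm:critical} in \Cref{sec:critical}, and deduce \Cref{thm:main} and Corollary~\ref{cor:ER} in \Cref{sec:main}. The constructions for \Cref{thm:sqrt,thm:log} are given in \Cref{sec:sqrt,sec:log}. In \Cref{sec:more} we show that the exponent $5$ in \Cref{thm:critical} cannot be lowered below $3$. \Cref{sec:open} lists open problems.

\section{Proof of \texorpdfstring{\Cref{thm:critical}}{Theorem 3}}\label{sec:critical}

We bound the size of certain matchings by a dimension argument, and then find a large matching of that kind by averaging. The use of generic matrices and exterior products for critical graphs goes back to Lov\'asz \cite{Lov77,Lov78}. Taking a tensor product of two such representations is inspired by the cut-covering lemma of Kratsch and Wahlstr\"om \cite{KW}.

We use three known facts.
\begin{itemize}
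\item[(F1)] In a $(1,0)$-stable graph, every maximum independent set can be matched into its complement \cite[Section 2]{DW}.
\item[(F2)] If $I$ and $X$ are maximum independent sets, then there is a perfect matching between $I\setminus X$ and $X\setminus I$. Indeed, a set $Y\subseteq I\setminus X$ violating Hall's condition would give the larger independent set $(X\setminus N(Y))\cup Y$.
\item[(F3)] Every nonempty family $\mathcal X$ of maximum independent sets of a graph $G$ satisfies $|\bigcap\mathcal X|+|\bigcup\mathcal X|\ge2\alpha(G)$ (Hajnal \cite{Haj}).
\end{itemize}

Let $G$ be as in \Cref{thm:critical}, with vertex set $V$, and write $\alpha=\alpha(G)$. For each edge $xy$, criticality gives a set $J_{xy}$ of $\alpha+1$ vertices that spans the edge $xy$ and no other. Thus $J_{xy}\setminus\{x\}$ is a maximum independent set that avoids $x$ and meets $N(x)$ only in $y$. In particular, $G$ is $(1,0)$-stable.

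Fix a maximum independent set $I$ and, by (F1), a matching $M$ of $I$ into $V\setminus I$. It has $\alpha$ edges and leaves $d$ vertices uncovered. Write each $e\in M$ as $u_ev_e$ with $u_e\in I$.

Given $e\in M$, put $u=u_e$ and $v=v_e$. Choose distinct $a_1,a_2\in N(u)\setminus\{v\}$ and distinct $b_1,b_2\in N(v)\setminus\{u\}$, and define five maximum independent sets
\begin{gather*}
X_0(e)=J_{uv}\setminus\{u\},\qquad X_1(e)=J_{ua_1}\setminus\{u\},\qquad X_2(e)=J_{ua_2}\setminus\{u\},\\
X_3(e)=J_{vb_1}\setminus\{v\},\qquad X_4(e)=J_{vb_2}\setminus\{v\}.
\end{gather*}
All five avoid $u$, and the last four also avoid $v$. Let $C(e)$ be the set of edges of $M$ that are disjoint from at least one of these five sets. Note that $e\in C(e)$.

\begin{lemma}\label{lem:rank}
Let $I'$ be a maximum independent set. Suppose that $e_1,\dots,e_p\in M$ satisfy $v_{e_i}\in I'$ for all $i$, and $e_j\notin C(e_i)$ for all $i<j$. Then $p\le\binom d2^2$.
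\end{lemma}

\begin{proof}
Let $Q$ be the adjacency matrix of $G$ with algebraically independent real weights on the edges. Put
\[
W=\{\phi\in\R^V:\ \phi\text{ and }Q\phi\text{ both vanish on }I\},
\]
and define $W'$ in the same way from $I'$. By (F1), the submatrix of $Q$ with rows $I$ and columns $V\setminus I$ has rank $\alpha$. Hence $\dim W=d$, and likewise $\dim W'=d$.

Suppose that $X$ is a maximum independent set and $u\in I\setminus X$. By (F2), the submatrix of $Q$ with rows $I\setminus X$ and columns $X\setminus I$ is invertible. Also, no edge joins $I\cap X$ to $X\setminus I$. So there is a vector $\phi$ supported on $X\setminus I$ such that $Q\phi$ equals $1$ at $u$ and $0$ on $I\setminus\{u\}$.

Fix $e\in\{e_1,\dots,e_p\}$, and abbreviate $u=u_e$, $v=v_e$ and $X_i=X_i(e)$. Apply the last paragraph to $X_0,\dots,X_4$ to obtain vectors $\phi_0,\dots,\phi_4$. Apply it again, with $(I',v)$ in place of $(I,u)$, to the sets $J_{uv}\setminus\{v\},X_1,\dots,X_4$ to obtain $\psi_0,\dots,\psi_4$. All differences $\phi_i-\phi_j$ lie in $W$, and all differences $\psi_i-\psi_j$ lie in $W'$.

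Since $(Q\phi_i)(u)=1$, the restrictions of $\phi_0,\phi_1,\phi_2$ to $N(u)$ have supports $\{v\},\{a_1\},\{a_2\}$. Similarly, the restrictions of $\psi_0,\psi_3,\psi_4$ to $N(v)$ have supports $\{u\},\{b_1\},\{b_2\}$. So the maps $i\mapsto\phi_i|_{N(u)}$ and $i\mapsto\psi_i|_{N(v)}$ are both nonconstant on $\{1,2,3,4\}$. It follows that some pair $i,j\in\{1,2,3,4\}$ is separated by both maps. (Take a pair separated by the first. If the second is constant on it, take an index where the second has another value. The first map separates this index from one member of the pair.)

Fix such $i,j$, and choose $a_e\in N(u)$ and $b_e\in N(v)$ with $\phi_i(a_e)\ne\phi_j(a_e)$ and $\psi_i(b_e)\ne\psi_j(b_e)$. We view $\phi\wedge\phi'$ as the function $(x,y)\mapsto\phi(x)\phi'(y)-\phi(y)\phi'(x)$ on $V^2$, and define
\begin{align*}
\Phi_e&=(\phi_i-\phi_0)\wedge(\phi_j-\phi_0)=\phi_0\wedge\phi_i+\phi_i\wedge\phi_j+\phi_j\wedge\phi_0,\\
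\Psi_e&=(\psi_i-\psi_0)\wedge(\psi_j-\psi_0)=\psi_0\wedge\psi_i+\psi_i\wedge\psi_j+\psi_j\wedge\psi_0.
\end{align*}
Then $\Phi_e\in\bigwedge^2W$ and $\Psi_e\in\bigwedge^2W'$. As $\phi_i,\phi_j$ vanish at $v$ and $\psi_i,\psi_j$ vanish at $u$, we have
\begin{equation}\label{eqn:diag}
\Phi_e(v,a_e)\,\Psi_e(u,b_e)=\phi_0(v)\bigl(\phi_i(a_e)-\phi_j(a_e)\bigr)\,\psi_0(u)\bigl(\psi_i(b_e)-\psi_j(b_e)\bigr)\ne0 .
\end{equation}

Now let $f$ come after $e$ in the sequence, so that $f\notin C(e)$. Each of $X_0,X_i,X_j$ contains an end of $f$, so some end of $f$ lies in two of these sets. Suppose it is $u_f$. The sets are independent, so two of $\phi_0,\phi_i,\phi_j$ vanish on $N(u_f)$. All three terms of $\Phi_e$ then vanish on $N(u_f)^2$, and $\Phi_e(v_f,a_f)=0$. If the end is $v_f$, the same argument gives $\Psi_e(u_f,b_f)=0$, because $J_{uv}\setminus\{v\}$ agrees with $X_0$ outside $\{u,v\}$. In both cases,
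\begin{equation}\label{eqn:off}
\Phi_e(v_f,a_f)\,\Psi_e(u_f,b_f)=0 .
\end{equation}

By \eqref{eqn:diag} and \eqref{eqn:off}, the values of the $p$ tensors $\Phi_e\otimes\Psi_e$ at the $p$ points $(v_f,a_f,u_f,b_f)$ form a triangular matrix with nonzero diagonal. So these tensors are linearly independent in $\bigwedge^2W\otimes\bigwedge^2W'$, which has dimension $\binom d2^2$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:critical}]
Let $X=X_i(e)$, where $e\in M$ and $i\in\{0,\dots,4\}$ are chosen uniformly and independently. For $f\in M$ put
\[
x_f=\Pr(v_f\in X),\qquad y_f=\Pr(u_f\notin X).
\]
Then $y_f-x_f\ge0$ is the probability that $X$ is disjoint from $f$. Moreover $y_f\ge1/\alpha$, since $u_f\notin X$ whenever $e=f$.

Take $m\ge1$ independent samples of $X$, and apply (F3) to them together with $I$. Let $g$ be the number of $f\in M$ with $u_f$ in every sample, and let $h$ be the number with $v_f$ in no sample. The intersection has size $g$, and the union has size at most $2\alpha+d-h$. So $h-g\le d$. Taking expectations and using convexity,
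\[
d\ge\sum_{f\in M}\bigl((1-x_f)^m-(1-y_f)^m\bigr)\ge m\sum_{f\in M}(y_f-x_f)(1-y_f)^{m-1}.
\]
Divide by $m$ and sum over $m=1,\dots,\alpha$. Since $(1-y_f)^\alpha<1/2$, we obtain
\begin{equation}\label{eqn:lambda}
\sum_{f\in M}\frac{y_f-x_f}{y_f}\le\lambda,\qquad\text{where }\lambda=2d(1+\ln\alpha).
\end{equation}
Every term on the left is positive, so $d\ge1$.

Give each $f\in M$ the weight $1/y_f$. By \eqref{eqn:lambda}, the edges of $M$ disjoint from $X$ have expected total weight at most $\lambda$. So the average weight of $C(e)$ over $e\in M$ is at most $5\lambda$. Let $U$ be the set of $e\in M$ for which $C(e)$ has weight at most $10\lambda$. Then $|U|\ge\alpha/2$. By \eqref{eqn:lambda} again, the expected weight of $\{f\in U:v_f\in X\}$ is
\[
\sum_{f\in U}\frac{x_f}{y_f}\ge\frac\alpha2-\lambda .
\]
Hence there is a maximum independent set $I'$ such that $U'=\{f\in U:v_f\in I'\}$ has weight at least $\alpha/2-\lambda$.

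Choose $e_j\in U'\setminus\bigcup_{i<j}C(e_i)$ for $j=1,2,\dots$ as long as possible. By Lemma~\ref{lem:rank}, this stops after at most $\binom d2^2$ steps, and then the sets $C(e_i)$ cover $U'$. Comparing weights gives $\alpha/2-\lambda\le10\lambda\binom d2^2$. Therefore
\[
\alpha\le\lambda\bigl(2+5d^2(d-1)^2\bigr)\le5d^4\lambda=10d^5(1+\ln\alpha).\qedhere
\]
\end{proof}

\section{Proofs of \texorpdfstring{\Cref{thm:main} and Corollary~\ref{cor:ER}}{Theorem 1 and Corollary 2}}\label{sec:main}

As in \cite{DL,LSW}, we pass to an $\alpha$-critical spanning subgraph. To remove its vertices of small degree we use a standard operation (see \cite{Lov78,LSW}), which we recall with proofs.

Let $H$ be $\alpha$-critical, and let $va$ and $aw$ be distinct edges. Then $J_{aw}$ contains a neighbor of $v$ other than $a$, since otherwise replacing $a$ by $v$ would make it independent. In particular, a vertex of degree $1$ lies in a component $K_2$. Next suppose that $N(v)=\{a,b\}$. Then $b\in J_{aw}$ for every neighbor $w\ne v$ of $a$, and symmetrically with $a$ and $b$ exchanged. So either $\{a,v,b\}$ forms a triangle component, or $a$ and $b$ are nonadjacent and have no common neighbor but $v$.

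In the second case we \emph{fold} $v$, that is, we contract the edges $va$ and $vb$. Folding lowers the independence number by exactly $1$: using the new vertex corresponds to using both $a$ and $b$, and not using it corresponds to using $v$. So the defect is unchanged. The same argument applies to $H-f$ for each edge $f$ not incident to $v$. These edges correspond bijectively to the edges of the folded graph, which is therefore $\alpha$-critical. Folding also preserves the property of having minimum degree at least $2$.

\begin{proof}[Proof of \Cref{thm:main}]
The claimed bound is equivalent to
\begin{equation}\label{eqn:goal}
d(G)\ge k-2\ell-3+\frac12\left(\frac{n-k}{(2\ell+1)(1+\ln n)}\right)^{1/5}.
\end{equation}
We use induction on $k$. If deleting some vertex $v$ lowers $\alpha(G)$, then $\ell\ge1$ and $G\setminus\{v\}$ is $(k-1,\ell-1)$-stable with defect $d(G)+1$. If there is no such vertex and $k>2\ell+3$, then any $G\setminus\{v\}$ is $(k-1,\ell)$-stable with defect $d(G)-1$. In both cases \eqref{eqn:goal} follows from the induction hypothesis. So we may assume that $G$ is $(1,0)$-stable and $k=2\ell+3$. Put $d=d(G)$.

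Delete edges from $G$ to obtain an $\alpha$-critical graph $H$ with $\alpha(H)=\alpha(G)$. It inherits both stability properties, so it has no isolated vertex. Deleting an independent set $A$ together with its neighbors lowers the independence number by at least $|A|$. Hence
\begin{equation}\label{eqn:expand}
|A\cup N_H(A)|>2\ell+3\quad\text{for every independent set $A$ of size $\ell+1$ in $H$}.
\end{equation}
In particular, at most $\ell$ components of $H$ are single edges. Discard them, and fold vertices for as long as possible. The resulting graph $H'$ is nonempty and $\alpha$-critical, has defect $d$, and each of its components is a triangle or has minimum degree at least $3$. A triangle has defect $1$, and the union of the other components has nonnegative defect by (F1). Applying \Cref{thm:critical} to that union, if it is nonempty, gives
\[
3\le|V(H')|\le3d+20d^5(1+\ln n)\le23d^5(1+\ln n).
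\]

We claim that, at every stage, the vertices of $H$ contracted into a vertex $z$ induce a tree $T_z$ with color classes $A_z$ and $B_z$, where each vertex of $A_z$ has degree $2$ in both $T_z$ and $H$. Initially $A_z=\varnothing$ and $B_z=\{z\}$. Suppose that we fold $v$, with neighbors $a$ and $b$. Folding never merges edges, so exactly two edges of $H$ leave $T_v$. The vertices of $T_v$ thus have average degree $2$ in $H$, and so all have degree exactly $2$. The two edges join $B_v$ to $B_a$ and to $B_b$. Hence the classes $A_a\cup B_v\cup A_b$ and $B_a\cup A_v\cup B_b$ satisfy the claim for the new vertex.

Thus $T_z$ arises from a tree with $|A_z|$ edges by subdividing each edge once. If $|A_z|>\ell$, then the subdividing vertices of a subtree with $\ell+1$ edges contradict \eqref{eqn:expand}. So each $T_z$ has at most $2\ell+1$ vertices, and
\[
n\le2\ell+(2\ell+1)|V(H')|\le\tfrac43(2\ell+1)|V(H')|\le32(2\ell+1)d^5(1+\ln n).
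\]
This implies \eqref{eqn:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
We pass to complements, as in \cite{DW}. Add universal vertices to the cycle $C_{2s+2t-1}$ until there are $n$ vertices. The independence number is $s+t-1$. Any $n-2t$ vertices include $2s-1$ vertices of the cycle. These induce a union of paths, and so contain an independent set of size $s$. Hence $f_{s,s+t}(n)\le n-2t-1$.

Conversely, let $G$ have $n$ vertices and $\alpha(G)\le s+t-1$. We need $2t+1$ vertices whose deletion leaves no independent set of size $s$. We may assume that $\alpha(G)=s+\ell$ with $0\le\ell\le t-1$. If there are no such vertices, then $G$ is $(2t+1,\ell)$-stable. \Cref{thm:main} then gives
\[
s\le\frac{n-2t+2}{2}-\frac14\left(\frac{n-2t-1}{(2t-1)(1+\ln n)}\right)^{1/5},
\]
contrary to the hypothesis.
\end{proof}

\section{Proof of \texorpdfstring{\Cref{thm:sqrt}}{Theorem 4}}\label{sec:sqrt}

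If $n\le4k^4$, the bound is at most $0$ and we take $K_n$. Otherwise let $q$ be the largest integer with $2q^2+2k^2q\le n$, so that $q\ge2k$.

Start with $q^2$ disjoint edges $x_{ab}y_{ab}$, indexed by a \emph{row} $a\in[q]$ and a \emph{column} $b\in[q]$. Call them the \emph{core}. For each $(a,i)\in[q]\times[k]$, add an independent set $R_{a,i}$ of $k$ new vertices, and join it completely to $\{x_{ab}:b\in[q]\}$. Join two distinct sets $R_{a,i}$ and $R_{a',i'}$ completely if $a=a'$ or $i=i'$. Add sets $C_{b,i}$ for the columns in the same way, with $C_{b,i}$ joined to $\{y_{ab}:a\in[q]\}$. Finally, add universal vertices until there are $n$ vertices. Call this graph $G$.

Consider an independent set with no universal vertex. It meets $p\le k$ of the sets $R_{a,i}$, in distinct rows, and $p'\le k$ of the sets $C_{b,i}$, in distinct columns. It is then disjoint from at least $pp'$ core edges, so its size is at most
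\[
q^2-pp'+k(p+p')=q^2+k^2-(k-p)(k-p').
\]
Thus $\alpha(G)\le q^2+k^2$.

Now let $Z$ be a set of $k$ vertices, $j$ of which lie in the core. Call a row \emph{marked} if it contains one of these $j$ vertices. We find distinct rows $a_1,\dots,a_k$, including all marked rows, such that every $R_{a_i,i}$ avoids $Z$. For at least $j$ indices $i$, the set $Z$ avoids all of $\bigcup_aR_{a,i}$, and we assign the marked rows to distinct such indices. The other $a_i$ can be chosen greedily, since at most $2k-1$ rows are forbidden at each step. Choose columns $b_1,\dots,b_k$ in the same way.

Take all the sets $R_{a_i,i}$ and $C_{b_i,i}$. Exactly $k^2$ core edges lie in both a chosen row and a chosen column. Each of the other $q^2-k^2$ avoids $Z$ and has an end with no neighbor in the sets taken. Adding one such end of each gives an independent set of size $q^2+k^2$ that avoids $Z$.

So $G$ is $(k,0)$-stable and $\alpha(G)=q^2+k^2$. By the maximality of $q$, and since $k\ge3$,
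\[
n/2-\alpha(G)<2q+1+k^2q\le(k^2+3)\sqrt{n/2}\le k^2\sqrt n .
\]
This proves \Cref{thm:sqrt}. \qed

\section{Proof of \texorpdfstring{\Cref{thm:log}}{Theorem 5}}\label{sec:log}

In \Cref{sec:sqrt}, a row and a column together control one core edge. We now let such a pair control a long path. Induced matchings keep the paths from interfering with each other. We use two known results.
\begin{itemize}
\item For arbitrarily large $m$, there is an $m$-vertex graph with $(1-o(1))\binom m2$ edges that is an edge-disjoint union of induced matchings of a common size $R=m^{1-o(1)}$ (Alon, Moitra and Sudakov \cite{AMS}).
\item For all $c,g\ge3$, there is a $c$-regular graph of girth at least $g$ on at most $c^g$ vertices (Erd\H{o}s and Sachs \cite{ES}).
\end{itemize}
Orient the first graph arbitrarily, take two copies $S$ and $T$ of its vertex set, and join $x\in S$ to $y\in T$ for each arc $x\to y$. This gives a bipartite graph $\Gamma_0$ with $(1/2-o(1))m^2$ edges, again partitioned into induced matchings of size $R$.

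\paragraph{A general construction.}
Let $\Gamma$ be a bipartite graph with parts $S$ (\emph{sources}) and $T$ (\emph{sinks}), whose edges are partitioned into induced matchings of size $r$. Let $D$ be an acyclic digraph with directed paths $P_1,\dots,P_r$, each of which is the only directed path between its ends.

For each matching $\{s_1t_1,\dots,s_rt_r\}$, take a new copy of $D$. Add arcs from $s_i$ to the first vertex of $P_i$ and from the last vertex of $P_i$ to $t_i$. Call the resulting digraph $D^*$, call the vertices of the copies \emph{nodes}, and let $N$ be their number.

For each $st\in E(\Gamma)$ there is exactly one directed path $P_{st}$ from $s$ to $t$ in $D^*$. Indeed, such a path runs through a single copy of $D$. The matching of that copy covers both $s$ and $t$, so it contains $st$, as it is induced.

Define a graph $G=G(\Gamma,D)$ as follows. It has vertices $v^+$ and $v^-$ for each node $v$, and \emph{terminals} $s^+$ for $s\in S$ and $t^-$ for $t\in T$. Its edges are
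\begin{itemize}
\item $v^+v^-$ for each node $v$;
\item $x^+y^-$ for each arc $x\to y$ of $D^*$;
\item all pairs of terminals, except the pairs $s^+t^-$ with $st\in E(\Gamma)$.
\end{itemize}

An independent set contains at most one of $v^+,v^-$ for each node $v$, and at most two terminals. Suppose that it contains two terminals, necessarily $s^+$ and $t^-$ with $st\in E(\Gamma)$. Then it avoids both $v^+$ and $v^-$ for some node $v$ of $P_{st}$, since otherwise the sign would change from $+$ to $-$ along an arc. So $\alpha(G)\le N+1$.

Given a node $u$ of $P_{st}$, let $Y$ be the set of nodes reachable from $s$ in $D^*\setminus\{u\}$. As $t$ is not reachable from $s$ in that digraph, the set
\[
J(s,t,u)=\{s^+,t^-\}\cup\{v^+:v\in Y\}\cup\{v^-:v\text{ is a node outside }Y\cup\{u\}\}
\]
is independent. It has size $N+1$, so
\begin{equation}\label{eqn:alpha}
\alpha(G)=N+1,\qquad d(G)=|S|+|T|-2 .
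\end{equation}

\paragraph{The choice of \boldmath$D$ and $\Gamma$.}
Put $k=2\ell+3$ and $\Delta=8k+1$. For large $m$, let $h$ be the largest integer with $\Delta(2\Delta)^{4h+1}\le m^{1/8}$, so that $h=\Theta(\log m)$. Take a $2\Delta$-regular graph $F$ of girth greater than $4h$ on at most $(2\Delta)^{4h+1}$ vertices, and orient it so that all in-degrees and out-degrees equal $\Delta$.

Let $D$ have vertex set $V(F)\times[h]$, with an arc $(x,i)\to(y,i+1)$ for each arc $x\to y$ of $F$ and each $i<h$. A cycle in the underlying graph of $D$ projects to a non-backtracking closed walk in $F$, so it has length greater than $4h$. Pair the incoming and outgoing arcs at each vertex outside the first and last layers. This partitions the arcs of $D$ into $r=\Delta|V(F)|\le m^{1/8}$ paths $P_1,\dots,P_r$, and each vertex lies on $\Delta$ of them. By the girth bound, each $P_i$ is the only directed path between its ends.

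Order each matching of $\Gamma_0$ at random, independently, and cut it into blocks of $r$ edges. Delete the leftover edges, and call the remaining graph $\Gamma$. It has $(1/2-o(1))m^2$ edges, and the blocks are induced matchings.

Two blocks from the same matching are vertex-disjoint. Two blocks from different matchings share at least $9$ sources with probability at most $\binom r9(r/R)^9\le m^{-9/2}$, as $R\ge m^{3/4}$. The same holds for sinks. There are fewer than $m^4$ pairs of blocks, so we may fix an outcome in which any two blocks share at most $8$ sources and at most $8$ sinks.

Let $G=G(\Gamma,D)$. Here $N=|E(\Gamma)|\,h/\Delta=\Theta(m^2\log m)$ and $n=|V(G)|=2N+2m$. So \eqref{eqn:alpha} gives
\[
n/2-\alpha(G)=m-1=O\bigl(\sqrt{n/\log n}\bigr).
\]

\paragraph{The graph \boldmath$G$ is $(2\ell+3,\ell)$-stable.}
Let $Z$ be a set of $k=2\ell+3$ vertices. Reversing all arcs and exchanging $S$ with $T$ swaps the two signs, and preserves all the properties above. So we may assume that $Z$ contains $v^-$ for at most $\ell+1$ nodes $v$. Let $u$ be one of these nodes, or any node if there is none.

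The node $u$ lies on $\Delta$ of the paths $P_{st}$, and these have distinct sources and distinct sinks. Consider the $\Delta$ corresponding sets $J(s,t,u)$. Each terminal lies in at most one of them. We claim that, for each node $w$, the vertex $w^+$ lies in at most $8$ of them.

If $w$ and $u$ are in different copies of $D$, then $w^+\in J(s,t,u)$ forces $s$ to belong to both blocks, and the claim follows. Now let $w$ and $u$ be in the same copy, and suppose that $w^+$ lies in two of the sets. Then there are arc-disjoint paths $P_i$ and $P_j$ through $u$ whose first vertices differ from $u$ and both reach $w$ in $D\setminus\{u\}$. The predecessors of $u$ on $P_i$ and $P_j$ are distinct. They are joined, through these first vertices and $w$, by an undirected walk of length at most $4(h-1)$ that avoids $u$. This gives a cycle of length less than $4h$, a contradiction. The claim follows.

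Since $\Delta>8k$, one of the sets $J(s,t,u)$ contains no terminal of $Z$ and no vertex $w^+$ of $Z$. It also avoids $u^-$, so it meets $Z$ in at most $\ell$ vertices. Hence $\alpha(G\setminus Z)\ge\alpha(G)-\ell$, which proves \Cref{thm:log}. \qed

\section{More on \texorpdfstring{\boldmath$\alpha$}{alpha}-critical graphs}\label{sec:more}

The construction of \Cref{sec:log} also improves on Sur\'anyi's quadratic examples. We apply it to the directed grid, which Goranci, Henzinger and Peng \cite{GHP} used to prove a quadratic lower bound for reachability-preserving minors.

\begin{theorem}\label{thm:cubic}
For arbitrarily large $d$, there is an $\alpha$-critical graph with minimum degree at least $3$, defect $d$, and at least $d^{3-o(1)}$ vertices.
\end{theorem}

\begin{proof}
Choose an even $r=m^{1-o(1)}$ with $r=o(R)$. Cut the matchings of $\Gamma_0$ into blocks of size $r$, deleting the leftover edges. While some vertex has degree $1$ or $2$, delete the edges of a block that covers it. At most $4m$ blocks are deleted in this way. Then discard the isolated vertices. The resulting graph $\Gamma$ has minimum degree at least $3$ and $(1/2-o(1))m^2$ edges, so both of its parts have size $\Theta(m)$.

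Let $D$ be the $\frac r2\times\frac r2$ grid, directed rightwards and downwards, and let $P_1,\dots,P_r$ be its rows and columns. Put $G=G(\Gamma,D)$. Every node has two incoming and two outgoing arcs in $D^*$. So every vertex of $G$ is incident to at least three edges that do not join two terminals. We show that each such edge is the only edge spanned by some set of $N+2$ vertices.

First consider the edge $x^+y^-$ given by an arc $x\to y$. This arc lies on some $P_{st}$. Take $s^+$ and $t^-$, the vertices $w^+$ for the nodes $w$ reachable from $s$ without using this arc, and the vertices $w^-$ for all other nodes.

Next consider the edge $v^+v^-$. Take $v^+$ and $v^-$, the vertices $w^+$ for the nodes $w\ne v$ reachable from $v$, and the vertices $w^-$ for the remaining nodes. Add $t^-$ for a sink $t$ not attached to the copy of $D$ that contains $v$. Such a sink exists because $r=o(m)$.

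Now delete edges from $G$, without changing $\alpha(G)=N+1$, until the graph is $\alpha$-critical. All the edges just considered survive, so the minimum degree is at least $3$. By \eqref{eqn:alpha} the defect is $\Theta(m)$, and the number of vertices exceeds $2N=r|E(\Gamma)|/2=m^{3-o(1)}$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item For fixed $k\ge2\ell+3$, what is the order of the smallest value of $n/2-\alpha(G)$ over $(k,\ell)$-stable graphs on $n$ vertices? Is it $\sqrt{n/\log n}$ for $k=2\ell+3$, and $\sqrt n$ for $k\ge2\ell+4$?
\item Does every $\alpha$-critical graph with minimum degree at least $3$ and defect $d$ have $O(d^3)$ vertices? This would raise the exponent in \Cref{thm:main} to $1/3$. By \Cref{thm:cubic}, improving \Cref{thm:critical} alone cannot give more.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, Hitting all maximum independent sets, arXiv:2103.05998, 2021.

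\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \emph{J. Eur. Math. Soc.} 15 (2013), 1575--1596.

\bibitem{DL} D.~Dong and S.~Luo, Structure of tight $(k,0)$-stable graphs, \emph{Electron. J. Combin.} 32(4) (2025), P4.45.

\bibitem{DW} Z.~Dong and Z.~Wu, On the stability of graph independence number, \emph{SIAM J. Discrete Math.} 36 (2022), 229--240.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{GHP} G.~Goranci, M.~Henzinger and P.~Peng, Improved guarantees for vertex sparsification in planar graphs, arXiv:1702.01136, 2017.

\bibitem{Haj} A.~Hajnal, A theorem on $k$-saturated graphs, \emph{Canad. J. Math.} 17 (1965), 720--724.

\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om, Representative sets and irrelevant vertices: new tools for kernelization, \emph{J. ACM} 67 (2020), Article 16.

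\bibitem{LSW} X.~Liu, Z.-X.~Song and Z.~Wang, On tight $(k,\ell)$-stable graphs, \emph{J. Graph Theory} 110 (2025), 193--199; arXiv:2404.01639.

\bibitem{Lov77} L.~Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{Lov78} L.~Lov\'asz, Some finite basis theorems in graph theory, in \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.

\bibitem{Lov19} L.~Lov\'asz, \emph{Graphs and Geometry}, American Mathematical Society, 2019, Chapter 18.

\bibitem{Sur} L.~Sur\'anyi, On line critical graphs, in \emph{Infinite and Finite Sets (Keszthely, 1973)}, North-Holland, 1975.

\bibitem{XYG} Y.~Xu, W.~Yang and X.~Guan, A characterization of tight $(k,0)$-stable graphs, arXiv:2608.17945, 2026.

\end{thebibliography}

\end{document}
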